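\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Lee}{{\mathfrak L}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FS}{\omega_{FS}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
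{\Large\bf LCK manifolds with movable Lee class\\[2mm] are of Kato type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Kato manifold is obtained from a modification of a ball by removing a smaller ball and gluing the two boundary spheres. Allowing any compact complex manifold with boundary in place of the ball, and any bimeromorphic map in place of the modification, one obtains the manifolds of Kato type. We prove that, in every dimension, a compact locally conformally K\"ahler (LCK) manifold is of Kato type as soon as a rational line in $H^1(M,\R)$ contains infinitely many of its Lee classes. If the Lee classes have positive measure in some rational subspace, the gluing map can be chosen to be a bimeromorphic contraction onto a projective variety. No potential, pseudoconvexity or symmetry is assumed.
\end{abstract}

\tableofcontents

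\section{Introduction}

A Hermitian form $\omega$ on a complex manifold $M$ is {\em locally conformally K\"ahler} (LCK) when $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$. On a cover where $\theta$ is exact, $\omega$ rescales to a K\"ahler form, which the deck group multiplies by positive constants. The class $[\theta]\in H^1(M,\R)$ is {\em the Lee class}. We write $\Lee(M)$ for the set of Lee classes of all LCK forms on a compact complex manifold $M$.

Two kinds of behaviour have been observed. The set $\Lee(M)$ is an open half-space for Vaisman manifolds, by Tsukada \cite{Ts}, and for LCK manifolds with potential of dimension at least 3, by Ornea and Verbitsky \cite{OV2}. On an Inoue surface of type $S^0$ it is one point \cite{Ot}. Apostolov and Dloussky \cite{AD} showed that on a surface with $b_1=1$ it is either open or a point. For an arbitrary non-K\"ahler LCK manifold, Pan, Sheng and You \cite{PSY} recently proved that Lee classes have positive degree for every Gauduchon metric, so that $\Lee(M)$ lies in an open half-space.

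The standard examples of compact LCK manifolds form, up to blow-ups, three families (see \cite[Remark 5.10]{OV3}): LCK manifolds with potential \cite{OV1}, Kato manifolds \cite{Ka,Br,IOP}, and Inoue and Oeljeklaus--Toma manifolds \cite{OT}. The last family is arithmetic. The first two share a geometric origin: one end of a K\"ahler $\Z$-cover can be filled in, and the deck transformation becomes a contraction of the filling. We prove that this structure is forced by the possibility of moving the Lee class.

Let $B$ be a compact complex manifold with boundary, $B_1$ a closed domain in its interior, and $f:B\dashrightarrow B_1$ a bimeromorphic map which is biholomorphic near the boundary. Removing the interior of $B_1$ and gluing $\partial B$ to $\partial B_1$ by $f$, we obtain a compact complex manifold, which we call {\em of Kato type} (Definition \ref{def_Kato}).

\begin{theorem}\label{main1}
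Let $M$ be a compact complex manifold of dimension $n\geq2$, and $X\to M$ a connected $\Z$-cover with deck generator $\gamma$. Suppose that $X$ has a K\"ahler form $\tilde\omega$ with $\gamma^*\tilde\omega=\lambda\tilde\omega$, $\lambda>1$. Assume that $\lambda$ is not an eigenvalue of $\gamma^*$ on $H^3_c(X,\R)$; this excludes finitely many algebraic numbers.
\begin{description}
\item[(i)] $M$ is of Kato type, for a datum $(B,B_1,f)$ in which $B$ carries a positive holomorphic line bundle.
\item[(ii)] If $\lambda$ also avoids a discrete subset of $\R^{>0}$, which depends only on $X\to M$, the datum can be chosen so that the sets $f^m(B)$ shrink to a connected projective subvariety $\Sigma\subset B$.
\end{description}
\end{theorem}

The hypothesis on $\lambda$ in (i) is topological, and it fails for Inoue surfaces. For manifolds of arbitrary LCK rank we deduce the following alternative.

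\begin{theorem}\label{main2}
Let $M$ be a compact complex manifold of dimension $n\geq 2$.
\begin{description}
\item[(i)] Either $M$ is of Kato type, or each rational line in $H^1(M,\R)$ contains only finitely many Lee classes, and their periods are logarithms of algebraic numbers.
\item[(ii)] Either $M$ is obtained from a bimeromorphic contraction onto a projective variety, as in Theorem \ref{main1} (ii), or $\Lee(M)\cap W$ has measure zero in $W$ for every non-zero rational subspace $W\subset H^1(M,\R)$.
\end{description}
\end{theorem}

For LCK manifolds with proper potential of dimension at least 3, the filling was constructed in \cite{OV1}, by applying the theorem of Rossi and Andreotti--Siu to the strongly pseudoconvex level sets of the potential. Here no such hypersurface is available. For surfaces, the global spherical shell theorem proved in the recent manuscript \cite{OAI} (see also \cite{Li}) gives a more precise description without any LCK assumption. Its proof depends on the intersection form and on an index computation in dimension 2. We share with it one device: compactly supported classes on the cover are turned into asymptotically trivial holomorphic line bundles by the Fourier--Laplace method of Taubes \cite{Ta}. No result of \cite{OAI} is used.

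The proof goes as follows. We write $\tilde\omega$ as a Poincar\'e series of a compactly supported closed form, and round the coefficients of the series to integers. This produces a line bundle which is very positive at one end of $X$ and almost flat at the other. A generic vanishing theorem makes it holomorphic and supplies sections. These define meromorphic maps to projective space under which the almost flat end has finite volume and no boundary. The closure of its image is therefore analytic, and gives the filling. Any two such fillings are bimeromorphic, so $\gamma$ extends.

Two questions remain open. We do not prove that $\partial B$ can be made strongly pseudoconvex by a bimeromorphic change of $M$. We also do not classify the manifolds with rigid Lee class, which one expects to be of Inoue or Oeljeklaus--Toma type.

\medskip

\noindent{\bf Conventions:} $M$ is compact and connected, of complex dimension $n\geq2$. Varieties may be reducible. We normalize $d^c$ by $dd^c=\sqrt{-1}\,\partial\db$, and put $\FS=dd^c\log|z|^2$. The curvature of a Hermitian connection on a line bundle is the real form $\sqrt{-1}\,\nabla^2$. We write psh for plurisubharmonic. The letter $C$ denotes positive constants which may change from line to line.

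\section{LCK manifolds and Kato data}

\subsection{K\"ahler covers}

A rational subspace $W\subset H^1(M,\R)$ of dimension $r\geq1$ determines a connected cover $X\to M$ with deck group $\Gamma\cong\Z^r$, such that $W=\Hom(\Gamma,\R)$.

\begin{definition}
Let $z\in\Hom(\Gamma,\C^*)\cong(\C^*)^r$. A form $\alpha$ on $X$ has {\bf weight} $z$ if $\gamma^*\alpha=z(\gamma)\alpha$ for all $\gamma\in\Gamma$. These are the forms on $M$ with values in a flat line bundle, which we denote by $L_z$.
\end{definition}

If $(\omega,\theta)$ is an LCK structure with $[\theta]\in W$, then $\theta=-dt$ on $X$, and $\tilde\omega=e^t\omega$ is a K\"ahler form of weight $\chi=\exp(-[\theta])$. Conversely, every K\"ahler form of positive weight arises in this way.

Unless stated otherwise, norms and distances on $X$ refer to the $\Gamma$-invariant metric $\omega$. For a differential form $\alpha$, {\em the notations $\alpha=O(F)$ and $\alpha=o(F)$ include the same bound for each covariant derivative of $\alpha$.}

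When $r=1$ and $[\theta]\neq0$, we let $\gamma$ be the generator with $\lambda:=\chi(\gamma)>1$, and put $T=\gamma^*$, $\ell=\log\lambda$. Then $t$ is proper and $t\circ\gamma=t+\ell$. We call $t\to-\infty$ {\bf the small end} and $t\to+\infty$ {\bf the large end}. We write $Y_c=\{t=c\}$, $X_{<c}=\{t<c\}$, $X_{[c,c']}=\{c\leq t\leq c'\}$, and so on. A primitive class in $H^1(M,\Z)$ is dual to a connected hypersurface \cite{MP}. Hence, after a conformal change of $\omega$, we may assume that $Y_0$ is a connected regular level set.

\subsection{Poincar\'e series}

Let $r=1$. For $\mu>0$ and a form $\alpha$ on $X$, put
\[
\Pi_\mu\alpha=\sum_{j\in\Z}\mu^{-j}T^j\alpha
\]
whenever the series converges. Then $T\Pi_\mu\alpha=\Pi_\mu T\alpha=\mu\Pi_\mu\alpha$.

\begin{lemma}\label{Poincare}
The operator $T$ has finitely many eigenvalues on $H^3_c(X,\R)$, and they are algebraic. If $\lambda$ is not one of them, then $\tilde\omega=\Pi_\lambda\alpha$ for a closed real 2-form $\alpha$ with compact support.
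\end{lemma}

\begin{proof}
The module $H^3_c(X,\Q)\cong H_{2n-3}(X,\Q)$ is finitely generated over the principal ideal domain $\Q[T,T^{-1}]$. The eigenvalues are roots of a polynomial annihilating its torsion.

Choose a compactly supported function $\zeta$ with $\sum T^j\zeta=1$, and put $\alpha'=\zeta\tilde\omega$. Then $\Pi_\lambda\alpha'=\tilde\omega$, so $\Pi_\lambda d\alpha'=0$. The form
\[
\eta=\sum_{j\geq1}\lambda^{j-1}T^{-j}d\alpha'=-\sum_{j\leq0}\lambda^{j-1}T^{-j}d\alpha'
\]
is closed, has compact support, and satisfies $(T-\lambda)\eta=d\alpha'$. By assumption, $\eta=d\eta'$ with $\eta'$ compactly supported. Take $\alpha=\alpha'-(T-\lambda)\eta'$.
\end{proof}

\subsection{Manifolds of Kato type}

\begin{definition}\label{def_Kato}
A {\bf Kato datum} $(B,B_1,f)$ consists of compact connected domains $B_1\subset\operatorname{int}B$ with smooth boundary in a complex manifold, and a bimeromorphic map $f:B\dashrightarrow B_1$ which extends to a biholomorphism between neighbourhoods of $\partial B$ and $\partial B_1$. The compact complex manifold
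\[
(B\setminus\operatorname{int}B_1)\,/\,(x\sim f(x),\ x\in\partial B)
\]
is said to be {\bf of Kato type}. The datum is a {\bf contraction onto} a compact set $\Sigma\subset\operatorname{int}B$ if $\Sigma\subset f^m(B)$ for all $m$, and each neighbourhood of $\Sigma$ contains $f^m(B)$ for large $m$. Here and below, the image of a set under a meromorphic map is taken through its graph.
\end{definition}

\begin{example}
If $B_1$ is a ball and $f$ is holomorphic, this is the construction of \cite{Ka}. An LCK manifold with proper potential $\psi$, of dimension at least 3, is also of Kato type. For $B$ one takes a resolution of the set $\{\psi\leq1\}$ in the Stein completion of its K\"ahler cover \cite{OV1}. The map $f$ is induced by $\gamma^{-1}$, and $\Sigma$ is the fibre over the vertex.
\end{example}

\section{Generic vanishing on LCK manifolds}

\subsection{Flat line bundles}

In this subsection the rank $r$ is arbitrary. The second step of the next proof is an argument from Floquet theory, cf.\ \cite{Ku}.

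\begin{theorem}\label{GV}
Suppose that $X$ has a K\"ahler form $\tilde\omega=e^t\omega$ of weight $\chi\neq1$. Then
\[
{\cal J}=\{z\ |\ H^q(M,{\cal O}(L_z))\neq0\text{ for some }q\}
\]
is a proper analytic subset of $(\C^*)^r$.
\end{theorem}

\begin{proof}
{\bf Step 1:} By Grauert's semicontinuity theorem, the non-vanishing locus is analytic for each $q$. Suppose that for some $q$ it is all of $(\C^*)^r$.

Let $|z|^2=\chi^{q-n}$. For $(0,q)$-forms $\alpha,\beta$ of weight $z$, the density $\langle\alpha,\beta\rangle_{\tilde\omega}\,\tilde\omega^n$ is $\Gamma$-invariant. Its integral over $M$ is the $L^2$ product defined by $\omega$ and a Hermitian metric on $L_z$. Hodge theory gives a non-zero $\db$-closed form $\alpha$ of weight $z$ which is orthogonal to all $\db$-exact ones. Testing on forms supported in small open subsets of $M$, we find $\db^*_{\tilde\omega}\alpha=0$. Thus $\Delta\alpha=0$, where $\Delta$ is the Dolbeault Laplacian of $(X,\tilde\omega)$.

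\step2 The elliptic operator $e^t\Delta$ commutes with $\Gamma$. Its restrictions $P_z$ to $(0,q)$-forms of weight $z$ form a holomorphic family of elliptic operators on $M$. Locally in $z$, the Fredholm property reduces the equation $P_z\alpha=0$ to a finite linear system with holomorphic coefficients. Hence the set $\{z\ |\ \ker P_z\neq0\}$ is analytic, and the holomorphic families of solutions form a coherent sheaf on $(\C^*)^r$.

By Step 1, this set contains the torus $|z|^2=\chi^{q-n}$, so it is all of $(\C^*)^r$ and the sheaf is non-zero. Cartan's Theorem A gives a non-zero family $\alpha(z)$, holomorphic on $(\C^*)^r$, of $\Delta$-harmonic forms of weight $z$. After multiplying by a monomial, we may assume that the constant term $\alpha_0$ of its Laurent expansion is non-zero. For every positive character $\rho$, the form $\alpha_0$ is the average of $\alpha(z)$ over the torus $|z|=\rho$. Therefore
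\[
\|\gamma^*\alpha_0\|_{C^k(K)}\leq C_{K,k,\rho}\,\rho(\gamma)\qquad(\gamma\in\Gamma)
\]
for each compact $K\subset X$. As $\rho$ is arbitrary, $\alpha_0$ and its derivatives decay faster than any exponential of the distance.

We may thus integrate by parts on $(X,\tilde\omega)$. The K\"ahler identities give $0=\Delta\alpha_0=\partial^*\partial\alpha_0$, so $\partial\alpha_0=0$. Hence $\sigma=\bar\alpha_0$ is a non-zero holomorphic $q$-form with superexponential decay.

\step3 On functions on $M$, the operator $\operatorname{tr}_\omega dd^c$ has index zero. By the maximum principle, its kernel consists of the constants, and its image contains no non-zero constant. So we can add a $\Gamma$-invariant function to $t$ and obtain $h$ with $\operatorname{tr}_\omega dd^ch=c$, a constant. If $c=0$, then
\[
dd^c\big(e^{-(n-1)h}\tilde\omega^{n-1}\big)=(n-1)^2e^{-(n-1)h}\,dh\wedge d^ch\wedge\tilde\omega^{n-1}.
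\]
The form in parentheses descends to $M$. Stokes' theorem gives $dh=0$, contradicting $\chi\neq1$. Thus $c\neq0$.

The curvature of $(\Lambda^{q,0}X,\omega)$ is bounded, so $\operatorname{tr}_\omega dd^c\log|\sigma|^2\geq-C$ where $\sigma\neq0$. Choose $k\in\R$ with $kc>C$. The function $|\sigma|^2e^{kh}$ tends to zero at infinity, so it has a positive maximum. There its logarithm has positive Laplacian, which is impossible.
\end{proof}

\subsection{The $\db$-equation with weights}

From here to the end of Section \ref{sec_attr} we assume the hypotheses of Theorem \ref{main1}. In particular $r=1$, and ${\cal J}\subset\C^*$ is closed and discrete.

\begin{definition}
A real number $a$ is {\bf regular} if the circle $|z|=\lambda^a$ does not meet ${\cal J}$. All numbers outside a closed discrete set are regular.
\end{definition}

Put $\|\alpha\|_a^2=\int_X|\alpha|^2e^{-2at}\omega^n$, and let $W^k_a$ be the corresponding Sobolev spaces of $(0,*)$-forms. Let $\db^*_a$ be the adjoint of $\db$ for this norm, and $D_a=\db+\db^*_a$.

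\begin{lemma}\label{weighted}
Let $a>0$ be regular.
\begin{description}
\item[(i)] $\|\alpha\|_a\leq C\|D_a\alpha\|_a$ for all compactly supported $(0,*)$-forms $\alpha$.
\item[(ii)] There is $\epsilon>0$ such that each $\db$-closed $(0,2)$-form $\eta=O(1)$ which vanishes near the small end equals $\db\beta$, with $\beta=O(e^{at-\epsilon|t|})$.
\end{description}
\end{lemma}

\begin{proof}
We follow \cite{Ta}. The operator $D_a$ commutes with $T$. By Plancherel's theorem, the transform $\alpha\mapsto\sum z^{-j}T^j\alpha$ identifies $W^k_a$ with the direct integral, over $|z|=\lambda^a$, of the Sobolev spaces of $L_z$-valued forms on $M$. It carries $D_a$ to the operators $\db+\db^*$ of the bundles $L_z$ with metric $e^{-2at}|\cdot|^2$. These are invertible because $a$ is regular, and the inverses are uniformly bounded because the circle is compact. So $D_a:W^{k+1}_a\to W^k_a$ is an isomorphism, which proves (i).

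Let $\tau=\sqrt{1+t^2}$. The operator $e^{\epsilon\tau}D_ae^{-\epsilon\tau}$ differs from $D_a$ by a term of order zero and norm at most $C\epsilon$. For small $\epsilon\in(0,a)$ it is still an isomorphism $W^1_a\to W^0_a$. Hence $D_a^{-1}$ preserves $e^{-\epsilon\tau}W^0_a$ and, by elliptic estimates, the intersection of all the spaces $e^{-\epsilon\tau}W^k_a$. This intersection contains $\eta$. Since $D_a^2$ commutes with $\db$, the form $\beta=\db_a^*D_a^{-2}\eta$ solves $\db\beta=\eta$. The pointwise bounds follow from the Sobolev embedding.
\end{proof}

\section{Line bundles on the K\"ahler cover}

\subsection{Rounding the K\"ahler form}

\begin{proposition}\label{bundle}
There exist numbers $0<b<a$, a closed real 2-form $\Omega$ of weight $\lambda^b$ with $\Omega^{1,1}>0$, and a Hermitian holomorphic line bundle $A$ on $X$ with curvature $\Theta$, such that:
\begin{description}
\item[(A1)] near the small end, $A$ has a smooth unit frame in which the Chern connection is $d+O(e^{at})$;
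\item[(A2)] near the large end, $\Theta=c\,\tilde\omega+o(e^t)$ for a constant $c>0$.
\end{description}
If the number $1$ is regular, one can take $a>b=1$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Write $\tilde\omega=\Pi_\lambda\alpha$ as in Lemma \ref{Poincare}. For $b$ close to $1$, the form $\Omega=\Pi_{\lambda^b}\alpha$ has positive $(1,1)$-part on $X_{[0,\ell]}$, hence everywhere. If $1$ is regular, put $b=a_0=1$. Otherwise fix such a $b\in(0,1)$ and a regular $a_0\in(b,1)$.

\step2 Write $\alpha=\sum c_i\alpha_i$, a finite real combination of closed compactly supported forms whose classes come from $2\pi H^2_c(X,\Z)$; exact forms are allowed among the $\alpha_i$. Each $\alpha_i$ is the curvature of a Hermitian connection on a smooth line bundle $A_i$ which has a parallel unit frame outside a compact set. Using these frames, form the locally finite tensor product
\[
A=\bigotimes_{j\geq0}\bigotimes_i\,(T^{-j}A_i)^{\otimes\lfloor c_i\lambda^j\rfloor}.
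\]
Its connection $\nabla_0$ is trivial near the small end. Its curvature $\Theta_0$ satisfies $\Theta_0-\tilde\omega=O(1)$, because all the rounding errors are bounded.

\step3 The form $\Theta_0^{0,2}$ is $\db$-closed, is $O(1)$, and vanishes near the small end. By Lemma \ref{weighted}, it equals $\db\beta$ with $\beta=O(e^{a_0t-\epsilon|t|})$. The Hermitian connection $\nabla_0+\sqrt{-1}(\beta+\bar\beta)$ has curvature $\Theta=\Theta_0-d(\beta+\bar\beta)$, which is of type $(1,1)$. It is therefore the Chern connection of a holomorphic structure. Properties (A1) and (A2) hold with $a=a_0+\epsilon$ and $c=1$.
\end{proof}

We fix $a$, $b$ and $\Omega$, with $a>1$ when $1$ is regular.

\begin{definition}
A Hermitian holomorphic line bundle satisfying (A1) and (A2) is {\bf adapted}. A meromorphic map $\Phi=[s_0:\dots:s_N]$ from $X$ to a projective space $\PP$ is {\bf admissible} if the $s_i$ are holomorphic sections of an adapted bundle and $|s|^2=\sum|s_i|^2$ tends to $0$ at the small end. It {\bf embeds} a compact set $K$ if, near $K$, the $s_i$ have no common zero and $\Phi$ is an injective immersion.
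\end{definition}

If $\Phi$ and $\Phi'$ are admissible, so are $\Phi\circ\gamma^{\pm1}$ and, through the Segre embedding, $(\Phi,\Phi')$.

\subsection{Holomorphic sections}

Fix a regular number $\delta>0$. For an adapted bundle $A$, let $H(A)$ be the Hilbert space of holomorphic sections with $\|s\|_\delta<\infty$.

\begin{proposition}\label{sections}
Let $A$ be adapted.
\begin{description}
\item[(i)] Each $s\in H(A)$ satisfies $|s|\leq Ce^{\delta t}\|s\|_\delta$ for $t\leq0$, and $|s|\leq Ce^{Ct}\|s\|_\delta$ for $t\geq0$.
\item[(ii)] If $t(x)$ is large, there is $s\in H(A)$ with $|s(x)|\geq\frac12$ and $\|s\|_\delta\leq C$.
\item[(iii)] Let $\epsilon>0$. If $t(x)$ is large enough and $\epsilon\leq\operatorname{dist}(x,y)\leq\epsilon^{-1}$, the sections in $H(A)$ realize all pairs of 1-jets at $x$ and $y$.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1:} We show that $\db$ has closed range on $L^2$ sections. All norms and adjoints are taken with exponent $\delta$. Let $u$ be a compactly supported $A$-valued $(0,1)$-form, and put $Q(u)=\|\db u\|^2+\|\db^*u\|^2$.

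Near the small end, (A1) shows that $\db+\db^*$ differs from $D_\delta$ by a term of order zero which tends to $0$. By Lemma \ref{weighted}, $\|u\|^2\leq CQ(u)$ if $u$ is supported far enough in that end. Near the large end, the curvature of $A\otimes K_X^{-1}$, including the weight, is at least $(C^{-1}e^t-C)\omega$, and the torsion of $\omega$ is bounded. The Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{D2} gives the same estimate there. With a partition of unity we obtain
\[
\|u\|^2\leq C\Big(Q(u)+\int_K|u|^2\omega^n\Big)
\]
for a fixed compact set $K$. Since $\omega$ is complete, this extends to all $u$ in the domains of $\db$ and $\db^*$. By Rellich's lemma and \cite[Theorems 1.1.2, 1.1.3]{Ho}, the range of $\db$ is closed. Hence, for each compactly supported smooth section $\sigma$, there is $v$ with
\begin{equation}\label{correct}
\sigma-v\in H(A),\qquad\|v\|\leq C\|\db\sigma\|.
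\end{equation}

\step2 We now use peak sections, as in \cite{Ti}. Let $k=e^{t(x)}$ be large. Take holomorphic coordinates $w$ centred at $x$, obtained from a finite atlas of $M$. By (A2), on a ball of fixed radius the form $\Theta/k$ is uniformly positive and uniformly bounded with all derivatives. On a smaller ball it has a potential $\phi$ which is uniformly bounded in $C^3$. After subtracting the real part of a holomorphic quadratic polynomial, we have
\[
C^{-1}|w|^2\leq\phi\leq C|w|^2\quad\text{for }|w|\leq r_0,
\]
with $C$ and $r_0$ independent of $x$. There is a holomorphic frame $e_x$ with $|e_x|^2=e^{-k\phi}$. On the ball $|w|\leq k^{-1/2}$ its length is comparable to $1$. If $v$ is holomorphic on this ball, the Cauchy estimates bound its 1-jet in the frame $e_x$:
\begin{equation}\label{Cauchy}
|j^1_xv|\leq Ck^C\|v\|.
\end{equation}
This gives (i) near the large end. On the rest of $X$, (i) follows from (A1) and uniform elliptic estimates.

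\step3 Let $p(w)$ be a polynomial of degree at most $1$ with coefficients bounded by $1$. Let $\zeta(w)$ be a fixed cut-off function, equal to $1$ near $0$ and supported in $|w|<r_0$. For (iii), take its support of diameter less than $\epsilon/2$. The section $\sigma=\zeta p\,e_x$ satisfies $\|\sigma\|\leq C$ and $\|\db\sigma\|\leq Ce^{-k/C}$.

The correction $v$ in \eqref{correct} is holomorphic near $x$ and $y$, and $t(y)-t(x)$ is bounded. By \eqref{Cauchy}, the 1-jets of $v$ at $x$ and $y$ tend to zero as $k\to\infty$. So the 1-jets of $\sigma-v$ are arbitrarily close to $(p,0)$. Taking $p=1$ gives (ii). Exchanging $x$ and $y$, we obtain sections whose jets are close to a basis, which gives (iii).
\end{proof}

\begin{corollary}\label{embed}
Every compact set $K\subset X$ is embedded by an admissible map.
\end{corollary}

\begin{proof}
Apply Proposition \ref{sections} on $\gamma^m(K)$ for large $m$, and pull back by $\gamma^m$. By compactness, finitely many sections give an admissible map $\Phi$ which has no base points on $K$ and is immersive there. It separates distinct points of $K$ at distance less than some $\epsilon>0$. In the same way, an admissible map $\Phi'$ without base points on $K$ separates the points of $K$ at distance at least $\epsilon$. Take $(\Phi,\Phi')$.
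\end{proof}

\section{Filling the small end}

\subsection{The image of the small end}

We use King's theorem \cite{Ki}: a closed, positive, locally rectifiable current of bidimension $(n,n)$ on a complex manifold is a positive holomorphic $n$-chain, that is, a locally finite sum of irreducible $n$-dimensional subvarieties with positive integer multiplicities. The cut-off argument below is modelled on proofs of the Skoda--El Mir theorem, cf.\ \cite{Sib}.

Let $\Phi:X\dashrightarrow\PP$ be admissible and immersive at some point. Let $X^\circ$ be the complement of its base locus. ``Almost every point of $\PP$'' refers to the $2n$-dimensional Hausdorff measure.

\begin{proposition}\label{chain}
Suppose that $Y_c\subset X^\circ$, and put $Q_c=\Phi(Y_c)$. Then the current $S_c=\Phi_*[X^\circ_{<c}]$ has finite mass and is a positive holomorphic $n$-chain on $\PP\setminus Q_c$. Almost every point of a component of multiplicity $m$ has exactly $m$ preimages in $X^\circ_{<c}$, and $\Phi$ is immersive at each of them.
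\end{proposition}

\begin{proof}
{\bf Step 1:} Put $\psi=\log|s|^2$ and $\eta=\Phi^*\FS$. Then $\eta=\Theta+dd^c\psi$ on $X^\circ$, where $\Theta$ is the curvature of the bundle defining $\Phi$. Since $\Theta=O(e^{at})$ at the small end and $b<a$, we may multiply $\Omega$ by a constant and assume that $\Omega^{1,1}+\Theta\geq0$ on $X_{\leq c}$.

Let $\kappa$ be a smooth convex function with $\kappa(x)=x$ for $x\geq-1$, constant for $x\leq-4$, and with $\kappa',\kappa''>0$ on $[-3,-2]$. For $R>0$, the function $\psi_R=R\kappa(\psi/R)$ is smooth on $X$ and constant near the small end. Consider the closed form
\[
\sigma_R=\Omega+\Theta+dd^c\psi_R.
\]
The integral $I=\int_{X_{<c}}\sigma_R^n$ converges, since $\sigma_R=O(e^{bt})$ near the small end. It does not depend on $R$ for large $R$. Indeed, $\psi_R=\psi$ near $Y_c$, so $d^c(\psi_R-\psi_{R'})$ has compact support in $X_{<c}$.

\step2 As $0\leq\kappa'\leq1$, on $X^\circ_{<c}$ we have
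\begin{align*}
\sigma_R^{1,1}&=\kappa'\,\Omega^{1,1}+(1-\kappa')(\Omega^{1,1}+\Theta)+\kappa'\eta+\frac{\kappa''}{R}\,d\psi\wedge d^c\psi\\
&\geq\kappa'\eta+\frac{\kappa''}R\,d\psi\wedge d^c\psi\geq0 .
\end{align*}
Let $\tau=\sigma_R^{2,0}$. The form $\sigma_R^n-(\sigma_R^{1,1})^n$ is a combination, with positive coefficients, of the non-negative forms $(\sigma_R^{1,1})^{n-2j}\wedge\tau^j\wedge\bar\tau^j$, $j\geq1$. Therefore
\begin{equation}\label{mass}
\int_{X^\circ_{<c}}\eta^n\leq I,\qquad
\int_{X_{<c}\cap\{-3R\leq\psi\leq-2R\}}d\psi\wedge d^c\psi\wedge\eta^{n-1}\leq CR .
\end{equation}
By the first inequality, $S_c$ is well defined, and it is a limit in mass of images of compact domains in $X^\circ_{<c}$. So it is rectifiable, positive and of bidimension $(n,n)$.

\step3 Let $\zeta_R=\zeta(\psi/R)$, where $\zeta$ is smooth, equal to $0$ on $(-\infty,-3]$ and to $1$ on $[-2,\infty)$. Let $\xi$ be a smooth $(2n-1)$-form with compact support in $\PP\setminus Q_c$. Then $\zeta_R\Phi^*\xi$ has compact support in $X^\circ_{<c}$. Stokes' theorem and the Cauchy--Schwarz inequality give
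\[
\Big|\int\zeta_R\,\Phi^*d\xi\Big|^2=\Big|\int d\zeta_R\wedge\Phi^*\xi\Big|^2
\leq C\int d\zeta_R\wedge d^c\zeta_R\wedge\eta^{n-1}\cdot\int\eta^n ,
\]
all integrals being over $X^\circ_{<c}$. By \eqref{mass}, the right side is at most $C/R$. Letting $R\to\infty$, we see that $S_c$ is closed on $\PP\setminus Q_c$, and King's theorem applies. The last assertion is the area formula.
\end{proof}

\begin{definition}
An admissible map $\Phi$ is {\bf faithful for} $[c_0,c_1]$, where $c_0<c_1$, if it embeds $X_{[c_0,c_1]}$ and almost every point of $\PP$ has at most one preimage in $X^\circ_{<c_1}$.
\end{definition}

The second condition says that, apart from a null set, no point of $X^\circ_{<c_1}$ shares its image with another one. So the product $(\Phi,\Phi')$ of two maps faithful for the same interval is faithful.

\begin{lemma}\label{faithful}
Faithful maps exist for every interval $[c_0,c_1]$.
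\end{lemma}

\begin{proof}
Choose $c_1<c_2<c_3$ and an admissible $\Phi$ which embeds $X_{[c_0,c_3]}$. The sets $Q_{c_2}$ and $Q_{c_3}$ are disjoint, so $\PP=K_2\cup K_3$ with compact sets $K_i\subset\PP\setminus Q_{c_i}$. Only finitely many components $V$ of $S_{c_i}$ meet $K_i$. On each of them choose a point $p_V$ which is smooth on the support of $S_{c_i}$ and has $m_V$ preimages in $X^\circ_{<c_i}$ at which $\Phi$ is immersive. Here $m_V$ is the multiplicity of $V$.

Let $\Phi':X\dashrightarrow\PP'$ be an admissible map which embeds the union of $X_{[c_0,c_3]}$ and of all these preimages. Put $\Psi=(\Phi,\Phi')$, and consider the chain $\Psi_*[X^\circ_{<c_i}]$ on $(\PP\setminus Q_{c_i})\times\PP'$. Its direct image in $\PP\setminus Q_{c_i}$ is $S_{c_i}$. Since $\Phi$ is immersive almost everywhere, each of its components $U$ is generically finite over a component of $S_{c_i}$. Hence
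\[
m_V=\sum_{U\to V}m_U\deg(U\to V).
\]
By the choice of $\Phi'$, at least $m_V$ points of this chain lie over each point of $V$ near $p_V$. So $\sum\deg(U\to V)\geq m_V$, and all these $m_U$ equal $1$. Thus almost every point of $K_i\times\PP'$ has at most one preimage in $X^\circ_{<c_i}$, and $\Psi$ is faithful for $[c_0,c_1]$.
\end{proof}

\subsection{The filling and the deck transformation}

\begin{theorem}\label{filling}
There exist a connected complex manifold $Z$, a Zariski open subset $X'\subset X$ containing $X_{>-\ell}$, and an open holomorphic embedding $X'\subset Z$, with the following properties.
\begin{description}
\item[(i)] $Z\setminus X'$ has measure zero, and $Z_{\leq c}:=Z\setminus X_{>c}$ is compact for $c\geq-\ell$.
\item[(ii)] $\gamma^{-1}$ extends to a bimeromorphic map $f:Z\dashrightarrow Z$, which maps $X_{>0}$ biholomorphically onto $X_{>-\ell}$.
\item[(iii)] There is an admissible map $\Phi$ whose restriction to $X'_{<2\ell}$ extends to a holomorphic map $\nu$ on $Z_{<2\ell}:=Z\setminus X_{\geq2\ell}$. For some compact effective divisor $E$ and some $k>0$, the bundle $\nu^*{\cal O}(k)\otimes{\cal O}(-E)$ is positive near $Z_{\leq\ell}$.
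\end{description}
\end{theorem}

\begin{proof}
{\bf Step 1:} We attach a normal complex space $Z_\Phi$ to each map $\Phi$ which is faithful for an interval $[c_0,c_1]$. For $c$ in this interval, the sets $Q_c$ are pairwise disjoint and the chains $S_c$ have all multiplicities equal to $1$. Let $N_c\to\PP\setminus Q_c$ be the normalization of the support of $S_c$. For $c<c'$, on $\PP\setminus(Q_c\cup Q_{c'})$ we have
\[
S_{c'}=S_c+[\Phi(X_{(c,c')})],
\]
and the last term is a closed submanifold. The two summands have no common component, because $S_{c'}$ is reduced. Hence $N_{c'}=N_c\sqcup X_{(c,c')}$ over this open set.

It follows that the spaces $N_c\sqcup X_{(c,c_1]}$, which lie over the open sets $\PP\setminus Q_c$, agree over the intersections. These open sets cover $\PP$; in fact any two of them do. So the spaces glue to a space with a map $\nu$ to $\PP$. This space is Hausdorff and $\nu$ is proper with finite fibres, since these properties can be checked locally on $\PP$. In particular the space is compact. It contains $X_{(c_0,c_1]}$ as an open subset. Attaching $X_{\geq c_1}$ along $Y_{c_1}$, we obtain a normal complex space $Z_\Phi\supset X_{>c_0}$, in which $Z_\Phi\setminus X_{>c}$ is compact for $c\geq c_0$. Passing to a subinterval of $[c_0,c_1]$ does not change $Z_\Phi$.

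\step2 Let $X'$ be the union of $X_{>c_0}$ and of the set of points of $X^\circ$ where $\Phi$ is immersive. Since $\Phi$ embeds $X_{[c_0,c_1]}$, the complement of $X'$ is a proper analytic subset of $X$.

For $x\in X'_{<c_1}$, choose $c\in[c_0,c_1]$ with $c>t(x)$ and $\Phi(x)\notin Q_c$. The image of the germ $(X,x)$ is a smooth branch of $S_c$, so it defines a point of $N_c$. This extends the inclusion of $X_{>c_0}$ to a local biholomorphism $X'\to Z_\Phi$. It is injective, because two points with the same image would have neighbourhoods with the same image under $\Phi$. Its image has full measure by Proposition \ref{chain}. As $X'$ is connected, so is $Z_\Phi$.

\step3 Let $\Phi$ and $\Phi'$ be faithful for the same interval, and put $\Psi=(\Phi,\Phi')$. Over $\PP\setminus Q_c$, the projection $\PP\times\PP'\to\PP$ maps each component of the chain of $\Psi$ onto a component of the chain of $\Phi$. So it lifts to the normalizations. The lifts are the identity on a Zariski open subset of $X$, which is dense in both spaces. Hence they glue to a holomorphic map $Z_\Psi\to Z_\Phi$.

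This map is the identity on $X_{>c_0}$ and takes the compact complement of $X_{>c_0}$ to the complement, so it is proper. It has degree one, because that Zariski open subset has full measure in $Z_\Psi$. Thus it is a modification. The same holds for $Z_\Psi\to Z_{\Phi'}$. So the identity of $X_{>c_0}$ extends to a bimeromorphic map $Z_\Phi\dashrightarrow Z_{\Phi'}$.

\step4 Let $\Phi$ be faithful for $[-\ell,2\ell]$. Then $\Phi\circ\gamma$ is faithful for $[-2\ell,\ell]$, and $\gamma^{-1}$ induces an isomorphism $Z_\Phi\to Z_{\Phi\circ\gamma}$ by transport of structure. Both maps are faithful for $[-\ell,\ell]$. Composing with the map $Z_{\Phi\circ\gamma}\dashrightarrow Z_\Phi$ of Step 3, we obtain a bimeromorphic extension of $\gamma^{-1}$ to $Z_\Phi$.

The singular locus of $Z_\Phi$ is compact and disjoint from $X'$. Let $Z\to Z_\Phi$ be a resolution by finitely many blow-ups over this locus. Then (i) and (ii) hold. There is an effective exceptional divisor $E$ such that ${\cal O}(-E)$ is relatively ample. Since $\nu$ has finite fibres on $Z_\Phi$, the bundle $\nu^*{\cal O}(1)$ is positive near compact subsets of its domain in $Z_\Phi$. This gives (iii) for large $k$.
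\end{proof}

\section{The attractor}\label{sec_attr}

In this section we also assume that the number $1$ is regular, so that $a>1$. We keep the notation of Theorem \ref{filling}, and define
\[
\Sigma=\bigcap_{c\in\R}\overline{X'_{<c}}\subset Z_{\leq-\ell},
\]
with closures taken in $Z$. The sets $X'_{<-m\ell}$ are connected, because $Y_0$ is. So $\Sigma$ is compact, connected and non-empty. The map $f^m$ agrees with $\gamma^{-m}$ on $X'\cap\gamma^m(X')$, which has full measure in $Z$. Hence, for $c>-\ell$,
\begin{equation}\label{shrink}
f^m(Z_{<c})\subset\overline{X'_{<c-m\ell}},\qquad\Sigma\subset f^m(\Sigma).
\end{equation}
For the second inclusion, write a point of $\Sigma$ as a limit of points $x_i\in X'\cap\gamma^{-m}(X')$ with $t(x_i)\to-\infty$, and take a limit point of the sequence $\gamma^m(x_i)$.

Our aim is to prove that $\Sigma$ is analytic.

\subsection{Plurisubharmonic functions on the filling}

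\begin{lemma}\label{rho}
There is a quasi-psh function $\rho$ on $X$ which is continuous near the large end, tends to $-\infty$ at the small end, and satisfies $dd^c\rho\geq e^{at}\omega$ on $X_{<2\ell}$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $A$ be adapted, with curvature $\Theta$. For $\lambda<\mu<\lambda^a$, the series $\Pi_\mu\Theta$ converges with all derivatives. By (A2), $\lambda^{-j}T^j\Theta\to c\,\tilde\omega$ as $j\to+\infty$. Hence $(1-\lambda/\mu)\Pi_\mu\Theta\to c\,\tilde\omega$ as $\mu\downarrow\lambda$, uniformly on $X_{[0,\ell]}$. Fix $\mu$ so close to $\lambda$ that $\Pi_\mu\Theta>0$.

Choose positive integers $p,q$ with $\lambda<p/q<\mu$. The bundle $A'=A^p\otimes(TA)^{-q}$ is adapted, because $p-q\lambda>0$. Its curvature $\Theta'$ satisfies
\[
\Pi_\mu\Theta'=(p-q\mu)\,\Pi_\mu\Theta\leq-C^{-1}\mu^{t/\ell}\omega .
\]
Near the small end, the terms of $\Pi_\mu\Theta'$ with $j<0$ add up to $O(e^{at})$, which is $o(\mu^{t/\ell})$. Therefore
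\begin{equation}\label{negative}
-\sum_{j\geq0}\mu^{-j}T^j\Theta'\geq e^{at}\omega\qquad\text{near the small end.}
\end{equation}

\step2 Let $\psi=\log\sum|s_i|^2$, where $(s_i)$ is an orthonormal basis of $H(A')$. Then $dd^c\psi\geq-\Theta'$, and $e^{\psi(x)}$ is the supremum of $|s(x)|^2$ over the unit ball of $H(A')$. By Proposition \ref{sections}, $|\psi|\leq Ct$ near the large end, where $\psi$ is continuous, and $\psi\leq2\delta t+C$ for $t\leq0$. Put
\[
\rho_0=\sum_{j\geq0}\mu^{-j}\,\psi\circ\gamma^j .
\]
On a compact set the series converges uniformly, once finitely many terms are omitted. So $\rho_0$ is quasi-psh, and it is continuous near the large end. For $t\leq0$ we have $\rho_0\leq\psi+C$. By \eqref{negative}, $dd^c\rho_0\geq e^{at}\omega$ near the small end. Take for $\rho$ a large multiple of $\rho_0\circ\gamma^{-m}$, with $m$ large.
\end{proof}

Recall that psh functions can be pulled back by bimeromorphic maps between manifolds.

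\begin{lemma}\label{extend}
Let $u$ be psh on $X_{<2\ell}$ and tend to $-\infty$ at the small end. Then its restriction to $X'_{<2\ell}$ extends to a psh function on $Z_{<2\ell}$.
\end{lemma}

\begin{proof}
Fix $R>0$. For large $m$, the function $\max(u,-R)\circ\gamma^{-m}$ is constant on $X_{<0}$. So it extends by this constant to a psh function on $Z_{<(m+2)\ell}$. Pulling back by $f^{-m}$, we obtain a psh extension of $\max(u,-R)$ to $Z_{<2\ell}$. These extensions decrease as $R\to\infty$, since $X'$ has full measure. Take their limit.
\end{proof}

\begin{lemma}\label{additive}
Let $h_1,h_2$ be psh functions on $Z_{<0}$ such that $e^{h_i}$ is continuous and $h_i\not\equiv-\infty$ on $\Sigma$. Then their restrictions to $\Sigma$ attain their maxima at a common point.
\end{lemma}

\begin{proof}
Let $h$ be psh on $Z_{<0}$ with $e^h$ continuous, and put $\mathsf m(h)=\max_\Sigma h$. The psh functions $h\circ f^m$ are defined on the sets $Z_{<m\ell}$, which exhaust $Z$. For every $c>-\ell$,
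\[
\sup_{Z_{<c}}h\circ f^m=\sup_{X'_{<c-m\ell}}h\longrightarrow\mathsf m(h).
\]
If $\mathsf m(h)=-\infty$, the sequence tends to $-\infty$ locally uniformly. Otherwise it is relatively compact in $L^1_{loc}(Z)$. Any limit is psh and at most $\mathsf m(h)$, and by Hartogs' lemma it takes the value $\mathsf m(h)$ on the compact set $Z_{\leq0}$. By the maximum principle it is constant. Thus $h\circ f^m\to\mathsf m(h)$ in $L^1_{loc}$.

Applying this to $h_1$, $h_2$ and $h_1+h_2$, we get $\mathsf m(h_1+h_2)=\mathsf m(h_1)+\mathsf m(h_2)$. A maximum point of $h_1+h_2$ on $\Sigma$ is the required point.
\end{proof}

\subsection{The attractor is a projective variety}

For a quasi-psh function $u$ and $\epsilon>0$, let $E_\epsilon(u)$ be the set where the Lelong number of $u$ is at least $\epsilon$. It is analytic by Siu's theorem \cite{Siu}. We call $u$ strictly psh if $dd^cu$ dominates a Hermitian form.

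We use Demailly's regularization \cite[Proposition 3.7]{D1} in the following form. If $u$ is strictly psh near a compact set, then near that set there is a strictly psh function $h$, with $e^h$ continuous, such that $\{h=-\infty\}\subset E_\epsilon(u)$ for some $\epsilon>0$. The result is stated in \cite{D1} on compact manifolds. Its proof patches local approximations over finitely many balls, and applies near any compact set.

\begin{theorem}\label{attractor}
$\Sigma$ is a compact analytic subset of $Z$, and it is projective.
\end{theorem}

\begin{proof}
{\bf Step 1:} We construct a strictly psh function near $Z_{\leq\ell}$. Let $\rho$ be as in Lemma \ref{rho}. By Lemma \ref{extend} it extends to a quasi-psh function on $Z$. It is continuous near infinity, so the analytic sets $E_\epsilon(\rho)\subset Z$ are compact.

Let $s=(s_i)$ define the map $\Phi$ chosen in the proof of Theorem \ref{filling}. The curvature of its line bundle is $O(e^{at})$ on $X_{<2\ell}$. So, for a large constant $N$, the function $u_0=N\rho+\log|s|^2$ is psh on $X_{<2\ell}$, and $dd^cu_0\geq\Phi^*\FS$ on $X'_{<2\ell}$. By Lemma \ref{extend} it extends to $Z_{<2\ell}$. The positive current $dd^cu_0$ dominates the smooth form $\nu^*\FS$ on an open set of full measure, hence everywhere.

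By Theorem \ref{filling} (iii), near $Z_{\leq\ell}$ there is a quasi-psh function $\phi$, smooth outside $E$, such that $\nu^*\FS+dd^c\phi$ dominates a Hermitian form. Then $u=u_0+\phi$ is strictly psh near $Z_{\leq\ell}$.

Each set $E_\epsilon(u)$ lies in a compact analytic subset of $Z$. Indeed, it is contained in $E\cup E_\epsilon(u_0)$. Finitely many irreducible components of $E_\epsilon(u_0)$ are contained in $Z_{\leq-\ell}$, and these are compact. Every other component meets $X_{(-\ell,2\ell)}$, where $\log|s|^2$ is smooth, so it is contained in $E_{\epsilon/N}(\rho)$.

\step2 Let $h$ be a regularization of $u$ near $Z_{\leq0}$, and put $P=\{h=-\infty\}$. We claim that $\Sigma\setminus P$ has at most one point. Suppose otherwise, and let $p\notin P$ be a maximum point of $h$ on $\Sigma$. Choose a smooth function $\zeta_1\leq0$ vanishing only at $p$. Choose also a quasi-psh function $\zeta_2$ which is smooth outside $p$ and has a logarithmic pole at $p$.

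For small $\epsilon>0$, the functions $h_i=h+\epsilon\zeta_i$ satisfy the assumptions of Lemma \ref{additive}. The only maximum point of $h_1$ on $\Sigma$ is $p$, whereas $h_2(p)=-\infty$. This is a contradiction. By Step 1, $\Sigma$ is therefore contained in a compact analytic subset of $Z$.

\step3 Let $V$ be the smallest compact analytic subset containing $\Sigma$, and choose $c$ with $V\subset Z_{<c}$. By Remmert's theorem, $f^m(V)$ is compact and analytic. By \eqref{shrink} it contains $\Sigma$. Hence
\[
V\subset f^m(V)\subset\overline{X'_{<c-m\ell}}\qquad\text{for all }m,
\]
and $V=\Sigma$. Finally, $\Sigma$ carries a positive line bundle by Theorem \ref{filling} (iii), so it is projective by the Kodaira--Grauert embedding theorem.
\end{proof}

\section{The set of Lee classes}

\subsection{LCK manifolds with a K\"ahler $\Z$-cover}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $Z$ and $f$ from Theorem \ref{filling}, and put $B=Z_{\leq\ell}$, $B_1=Z_{\leq0}$. These domains are compact. They are connected, since $Z$ and their boundaries are. The map $f:B\dashrightarrow B_1$ is bimeromorphic and equals $\gamma^{-1}$ near $\partial B=Y_\ell$. The set $B\setminus\operatorname{int}B_1$ is the fundamental domain $X_{[0,\ell]}$, so the manifold defined by this datum is $M$. The positive line bundle is given by Theorem \ref{filling} (iii). This proves (i).

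If $\lambda$ is outside the discrete set $\{|z|\ |\ z\in{\cal J}\}$, the number $1$ is regular. Then (ii) follows from \eqref{shrink} and Theorem \ref{attractor}.
\end{proof}

The second Betti number of a Kato surface counts the blow-ups in its datum. The analogous formula in higher dimension produces divisors from topology.

\begin{corollary}
In the situation of Theorem \ref{main1}, let $M_m=X/\langle\gamma^m\rangle$, and let $e(f^{\pm1})$ be the number of irreducible divisors contracted by $f^{\pm1}$. Then
\[
\lim_{m\to\infty}\frac{b_2(M_m)}m=e(f)-e(f^{-1}).
\]
In particular, $B$ contains at least this number of compact uniruled divisors.
\end{corollary}

\begin{proof}
A modification of smooth manifolds which is an isomorphism near the boundary increases $b_{2n-2}$ by the number of its exceptional divisors. Resolving the graph of $f:Z_{\leq(m+1)\ell}\dashrightarrow Z_{\leq m\ell}$, we find
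\[
b_{2n-2}(Z_{\leq(m+1)\ell})-b_{2n-2}(Z_{\leq m\ell})=e(f)-e(f^{-1})\qquad(m\geq0).
\]
By the Mayer--Vietoris sequence, the Betti numbers of $Z_{\leq m\ell}$, $X_{[0,m\ell]}$ and $M_m$ differ by amounts bounded independently of $m$. Poincar\'e duality on $M_m$ gives the formula. A divisor contracted by a bimeromorphic map to a manifold is uniruled.
\end{proof}

\subsection{LCK manifolds of arbitrary rank}

\begin{proposition}\label{open}
Let $W\subset H^1(M,\R)$ be a non-zero rational subspace. If $\Lee(M)\cap W$ does not have measure zero in $W$, then it has an interior point in $W$.
\end{proposition}

\begin{proof}
Let $X$ be the cover associated with $W$, and identify $W$ with $\Hom(\Gamma,\R^{>0})$ by $[\theta]\mapsto\exp(-[\theta])$. Since $W$ contains a non-zero Lee class, Theorem \ref{GV} applies. As $W$ is a connected, maximally totally real submanifold of $(\C^*)^r$, the set ${\cal J}\cap W$ has measure zero in $W$. The de Rham cohomology of $L_\chi$ is computed by a finite complex whose differentials are Laurent polynomials in $\chi$. So its dimensions are constant outside a proper algebraic subset.

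Choose a K\"ahler form $\tilde\omega$ whose weight $\chi$ lies outside both sets. Trivialize the bundles $L_{\chi'}$ smoothly, for $\chi'\in W$ near $\chi$. Their de Rham and Dolbeault Laplacians have kernels of constant dimension, so their Green operators depend continuously on $\chi'$. Projecting onto closed forms, we obtain closed real 2-forms $\tilde\omega_{\chi'}$ of weight $\chi'$, which converge smoothly to $\tilde\omega$ as $\chi'\to\chi$. Since $\chi'\notin{\cal J}$, we have $\tilde\omega_{\chi'}^{0,2}=\db\beta_{\chi'}$, with $\beta_{\chi'}$ of weight $\chi'$ converging smoothly to $0$. For $\chi'$ near $\chi$, the form $\tilde\omega_{\chi'}-d(\beta_{\chi'}+\bar\beta_{\chi'})$ is a K\"ahler form of weight $\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A rational line determines a $\Z$-cover $X$. The non-zero Lee classes on each of its two rays are parametrized by their multipliers $\lambda>1$, and their periods are integer multiples of $\log\lambda$. If $M$ is not of Kato type, Theorem \ref{main1} (i) shows that each such $\lambda$ is an eigenvalue of a deck generator on $H^3_c(X,\R)$. Now (i) follows from Lemma \ref{Poincare}.

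Suppose that $\Lee(M)\cap W$ does not have measure zero in $W$. Rational lines are dense in $W$, so Proposition \ref{open} gives a segment of Lee classes on a rational ray. This segment contains a class whose multiplier avoids both exceptional sets of Theorem \ref{main1}. This proves (ii).
\end{proof}

\end{document}
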